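\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}

\title{On the Size of Kolmogorov Sums of Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42A20. Secondary: 42B20, 94A17}

\begin{document}

\begin{abstract}
Divergent Fourier series are built from $N\times N$ matrices of characters of an abelian group $\Gamma$ whose discrete Hilbert sums are large. We prove two upper bounds for these sums. If the entries rarely leave a half plane, the sums are $O((\log|\Gamma|)^{15/16})$ on average, a power saving over the trivial bound. For any matrix, sums of order $\log N$ force $(1+E)\log|\Gamma|\gtrsim(\log N)^2$, where $E$ is the entropy of the singular values. Gabdullin's construction shows that this is sharp up to a factor $\log\log N$. These are partial results, and they give no new class of almost everywhere convergence. The proofs combine (1) a decomposition of the Hilbert kernel into blocks of scales, (2) a noise made of sums of the given points, and (3) round elimination from communication complexity.
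\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an integrable function on $\mathbb T=\mathbb R/\mathbb Z$. Write $e(t)=e^{2\pi it}$ and $S_mf(x)=\sum_{|k|\le m}\widehat f(k)e(kx)$. The question behind this paper is how large these sums can be at a typical point when $f$ is barely more than integrable.

We review what is known. Kolmogorov \cite{Kol} found an integrable function whose Fourier series diverges almost everywhere. Carleson \cite{Car} and Hunt \cite{Hunt} proved convergence in $L^p$, $p>1$, and Antonov \cite{Ant} in $L\log L\log\log\log L$. A recent preprint \cite{OAI} establishes convergence in $L\log L$. For integrable $f$, Hardy \cite{Har} showed that $S_mf=o(\log m)$ almost everywhere. The following result improves one of Konyagin \cite{Kon1}. Its Walsh analogue is due to Bochkarev \cite{Boc}.

\begin{theorem}[Gabdullin \cite{Gab}]
If $\phi$ is nondecreasing and $\phi(t)=o(t\sqrt{\log t})$, then some $f\in\phi(L)$ has Fourier sums that are unbounded at every point. If $1\le\psi(m)=o(\sqrt{\log m})$, then some $f\in L^1$ has $\limsup_m S_mf/\psi(m)=\infty$ at every point.
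\end{theorem}

Along lacunary subsequences much more is known \cite{DL,DiP,Lie}, thanks to Zygmund's improvement of the Hausdorff--Young inequality. Do and Lacey \cite{DL} remark that no such improvement is available for the full sequence. We use a different feature of characters, namely that they can be evaluated on sums of points.

The constructions of \cite{Ste,Kah,Kor,Kon1,Gab} pass through a finite problem. Let $N=2^n$, and let $\mu$ have mass $1/N$ at points $x_k$ with $|x_k-k/N|\le1/(8N)$, $0\le k<N$. For $x$ in the middle half of $[l/N,(l+1)/N]$, expanding the Dirichlet kernel gives
\begin{equation}\label{e.model}
S_m\mu(x)=\frac1\pi\operatorname{Im}\Bigl(e(mx)\sum_{k\ne l}\frac{e(-mx_k)}{l-k}\Bigr)+O\Bigl(\log\frac{2N}{\min(l+1,N-l)}\Bigr).
\end{equation}
The error is $O(1)$ on average over $l$. One wants to choose a frequency $m_l$ for each $l$ so that the sum is large and $m_l$ is small.

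We pose this problem in a finite abelian group $\Gamma$. A \emph{character matrix} is a matrix $A_{lk}=\chi_l(y_k)$, $0\le k,l<N$, with $y_k\in\Gamma$ and $\chi_l\in\widehat\Gamma$. Set
\[
d=\log|\Gamma|,\qquad \HH(A)=\frac1N\sum_l\Bigl|\sum_{k\ne l}\frac{A_{lk}}{k-l}\Bigr|.
\]
We always assume $4\le N\le|\Gamma|$. Then trivially $\HH(A)\lesssim n\lesssim d$. Konyagin \cite{Kon2} conjectured that the square root of the logarithm is the true order of growth of Fourier sums. At the level of exponents, this suggests the following.

\begin{conjecture}\label{j.main}
For every $\epsilon>0$ and every character matrix, $\HH(A)\lesssim_\epsilon d^{1/2+\epsilon}$.
\end{conjecture}

We fall short of this conjecture, and even of a power saving for all character matrices. Our first theorem gives a power saving when the phases rarely wrap around the circle.

\begin{theorem}\label{t.half}
Let $0<\gamma<1$. Suppose that for every dyadic interval $z\subset[0,N)$, we have $\operatorname{Re}A_{lk}\ge\gamma$ for all but at most $|z|^2/(\gamma d)$ of the pairs $(l,k)\in z\times z$. Then
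\begin{equation}\label{e.half}
\HH(A)\lesssim_\gamma d^{15/16}.
\end{equation}
\end{theorem}

Our second theorem holds for every character matrix. The singular values $\sigma_j$ of $A/N$ satisfy $\sum\sigma_j^2=1$. Set $\Ent(A)=\sum_j\sigma_j^2\log\sigma_j^{-2}$.

\begin{theorem}\label{t.ent}
We have
\begin{equation}\label{e.ent}
\HH(A)\lesssim n^{2/3}\bigl((1+\Ent(A))\,d\bigr)^{1/6}.
\end{equation}
In particular, $\HH(A)\ge\delta n$ implies $(1+\Ent(A))\,d\gtrsim\delta^6n^2$.
\end{theorem}

In \S\ref{s.examples} we use Gabdullin's matrix to show that the last assertion is sharp up to a factor $\log n$, and that the exponent in \eqref{e.half} cannot be less than $1/2$. On the torus the theorems read as follows.

\begin{corollary}\label{c.torus}
Let $A_{lk}=e(m_lx_k)$, with $x_k\in\mathbb T$, integers $|m_l|\le M$, and $N\le M$.
\begin{enumerate}
\item If $A$ satisfies the hypothesis of Theorem~\ref{t.half} with $\log M$ in place of $d$, then $\HH(A)\lesssim_\gamma(\log M)^{15/16}$.
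\item If $A_{lk}=e^{i\varphi_{lk}}$, where $\varphi$ is a real matrix of rank at most $R\ge1$ and $\avg_{l,k}e^{4|\varphi_{lk}|}\le K$, then
\[
\HH(A)\lesssim n^{2/3}\bigl(\log(2K)\log(2R)\log M\bigr)^{1/6}.
\]
\end{enumerate}
\end{corollary}

So with $K$ bounded and $R$ a power of $n$, sums of order $n$ require frequencies as large as $\exp(cn^2/\log n)$. The frequencies in \cite{Gab} have size $\exp(Cn^2)$.

Both proofs add a random sum of the points $y_k$ to the column variable, which hides most of the information about $k$. Noisy observations and entropies of sums are also central to \cite{OAI}. On most blocks of scales, the averaged matrix is then nearly a matrix of inner products, and the $\ell^2$ bound for the Hilbert transform applies. This step adapts round elimination \cite{MNSW}, in its quantum form \cite{KNTZ,SV} for Theorem~\ref{t.ent}. The partition used for Theorem~\ref{t.half} comes from an energy increment, in the spirit of \cite{KM}.

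\bigskip
We record the facts about entropy that we need. Let $H$ denote Shannon entropy. If probability vectors $P_v$ have average $P$, Pinsker's inequality gives
\begin{equation}\label{e.pinsker}
\avg_v\|P_v-P\|_1^2\le2\bigl(H(P)-\avg_vH(P_v)\bigr).
\end{equation}
If $\theta_m$ is a sum of $m$ independent copies of a $\Gamma$-valued random variable, then $H(\theta_m)$ is concave in $m$ \cite{KV}. Hence
\begin{equation}\label{e.KV}
H(\theta_{m+1})-H(\theta_m)\le d/(m+1).
\end{equation}

For a positive semidefinite matrix of trace one, let $S(\rho)=-\tr\rho\log\rho$. This entropy is subadditive: on a tensor product, it is at most the sum of the entropies of the marginals. If matrices $\rho_u$ have average $\rho$, then in the Hilbert--Schmidt norm
\begin{equation}\label{e.hellinger}
\avg_u\|\rho_u^{1/2}-\rho^{1/2}\|_2^2\le S(\rho)-\avg_uS(\rho_u).
\end{equation}
To see this, let $p_i$ and $q_j$ be the eigenvalues of $\rho_u$ and $\rho$, and let $c_{ij}$ be the squared moduli of the inner products of their eigenvectors. Then
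\[
\tr\rho_u(\log\rho_u-\log\rho)=\sum c_{ij}p_i\log\frac{p_i}{q_j}\ge2\sum c_{ij}(p_i-\sqrt{p_iq_j})=\|\rho_u^{1/2}-\rho^{1/2}\|_2^2.
\]
Averaging over $u$ gives \eqref{e.hellinger}.

\section{Blocks of Scales}\label{s.blocks}

Choose unimodular numbers $a_l$ with $\HH(A)=N^{-1}\sum_{l\ne k}a_lA_{lk}/(k-l)$. Fix an integer $1\le B\le n$, and put $J=\lceil n/B\rceil$. For $0\le s\le J$, let $\DD_s$ be the partition of the integers in $[0,N)$ into dyadic intervals of length $2^{\max(n-sB,0)}$.

Throughout, $u$ and $v$ are intervals of $\DD_s$ contained in the same interval $z\in\DD_{s-1}$. Define
\[
c(u,v)=\avg_{l\in u,\ k\in v}a_lA_{lk}.
\]

\begin{lemma}\label{l.blocks}
Suppose that for each $s$ and $z$ there are vectors $X_u,Y_v$ in a Hilbert space, with $\|X_u\|\le C_0$ and $\|Y_v\|\le1$, such that
\[
|c(u,v)-\langle Y_v,X_u\rangle|\le\delta_u+\epsilon_v.
\]
Then
\[
\HH(A)\lesssim(1+C_0)J+B\sum_{s=1}^J\Bigl(\avg_{u\in\DD_s}\delta_u+\avg_{v\in\DD_s}\epsilon_v\Bigr).
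\]
\end{lemma}

\begin{proof}
Let $K_s(l,k)=1/(k-l)$ if $l$ and $k$ lie in the same interval of $\DD_{s-1}$ and in different intervals of $\DD_s$. Let $K_s(l,k)=0$ otherwise. These kernels sum to the Hilbert kernel. Let $\overline K_s$ be obtained by averaging $K_s$ over each square $u\times v$. It has three properties.

First, $\|\overline K_s\|_{\ell^2\to\ell^2}\le2\pi$. Indeed, $K_s$ is the difference of two block diagonal compressions of the Hilbert matrix, and averaging is an orthogonal projection.

Second, the row and column sums of $|\overline K_s|$ are $O(B)$. This holds because $\avg_{l\in u}\sum_{k\in z\setminus u}|k-l|^{-1}\lesssim B$.

Third, $\sum_{l,k}|K_s-\overline K_s|\lesssim N$. An adjacent pair $u,v$ contributes $O(|u|)$, and a pair that is $j\ge2$ intervals apart contributes $O(|u|/j^2)$.

By the third property, we may replace $K_s$ by $\overline K_s$ at a cost $O(1)$, and then $a_lA_{lk}$ by $c(u,v)$ at no cost. The inner products contribute at most $2\pi C_0$, by the first property applied on each $z$. The errors are controlled by the second property. Now sum over $s$.
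\end{proof}

Let $\omega=(k_1,\dots,k_m)$ be uniform on $\Omega=[0,N)^m$, and put
\[
\theta(\omega)=y_{k_1}+\dots+y_{k_m}.
\]
Let $P^{m}_v$ be the law of $y_k+\theta$, where $k$ is uniform on $v$ and independent of $\omega$. The average of $P^m_v$ over $v\subset z$ is $P^m_z$. So the right side of \eqref{e.pinsker} telescopes in $s$, and \eqref{e.KV} gives
\begin{equation}\label{e.mask}
\sum_{s=1}^J\avg_{v\in\DD_s}\|P^m_v-P^m_z\|_1^2\le\frac{2d}{m+1}.
\end{equation}

\section{Proof of the Entropy Estimate \eqref{e.ent}}

For an interval $u$, define a $u\times\Omega$ matrix and its Gram matrix by
\[
V_u(l,\omega)=\frac{\overline{\chi_l(\theta(\omega))}}{\sqrt{|u|\,|\Omega|}},\qquad\rho_u=V_u^*V_u.
\]
Each $\rho_u$ has constant diagonal $1/|\Omega|$, and $\rho_z$ is the average of $\rho_u$ over $u\subset z$. Since $\chi_l$ is a character, $\rho_{\{l\}}$ is an $m$-th tensor power. Therefore each of the $m$ marginals of $\rho_{[0,N)}$ equals $A^T\overline A/N^2$, whose entropy is $\Ent(A)$.

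Put $\delta_u=\|\rho_u^{1/2}-\rho_z^{1/2}\|_2$. By \eqref{e.hellinger} and subadditivity,
\begin{equation}\label{e.rows}
\sum_{s=1}^J\avg_{u\in\DD_s}\delta_u^2\le m\Ent(A).
\end{equation}

Write $V_u=O_u\rho_u^{1/2}$ with $\|O_u\|\le1$. Let $e_\omega$ be the standard basis of $\mathbb C^\Omega$. For $\omega\in\Omega$ and $w\in\Gamma$, consider the unit vectors
\[
\Psi_u(\omega)=|\Omega|^{1/2}V_ue_\omega,\qquad
\Xi_z(\omega)=|\Omega|^{1/2}\rho_z^{1/2}e_\omega,\qquad
\Phi_u(w)=|u|^{-1/2}\bigl(\overline{a_l\chi_l(w)}\bigr)_{l\in u}.
\]
They satisfy $\E_\omega\|\Psi_u(\omega)-O_u\Xi_z(\omega)\|^2\le\delta_u^2$.

Let $k$ be uniform on $v$, and put $W=y_k+\theta(\omega)$. Since $\chi_l(y_k)=\chi_l(W)\overline{\chi_l(\the
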